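\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\nil}{\mathrm{nil}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[$F$-pure threefolds in every characteristic]{The Du Bois property and
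local vanishing for $F$-pure threefolds in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a normal variety over a perfect field $k$ of characteristic $p>0$.
Its singularities can be measured on $X$ itself, through the Frobenius map. The
basic condition of this kind is $F$-purity, which asks that
$\Oo_X\to F_*\Oo_X$ split locally. They can also be measured on a resolution
$\pi\colon Y\to X$, through the higher direct images of $\Oo_Y$ and of sheaves of
differential forms. The basic conditions of this second kind are the Du Bois
property and the vanishing statements of Grauert--Riemenschneider and Steenbrink.

Over the complex numbers the vanishing statements always hold, and they are used
to pass from one side to the other. In characteristic $p$ they can fail, and one
would like the Frobenius splitting to replace them. The difficulty is that a
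splitting of $X$ usually acquires poles on $Y$, so it does not act on the
cohomology of $Y$. Dimension three is the first in which Grauert--Riemenschneider
vanishing fails. Kawakami \cite{Ka3} has shown that it holds for $F$-pure
threefolds when $p>5$, but it is false for $F$-pure threefolds when $p=2$
(Example~\ref{ex.totaro}). This leaves the following question.

\begin{question}\label{q.main}
Let $X$ be a normal $F$-pure threefold, with no restriction on $p$. Is $X$
Du Bois? How much of Grauert--Riemenschneider and Steenbrink vanishing holds on a
resolution of $X$?
\end{question}

We answer both parts. For the first, let $Z\subset X$ be a reduced closed
subscheme of dimension at most one. Suppose that $\pi$ is an isomorphism away
from $Z$ and that $E=\pi^{-1}(Z)_{\mathrm{red}}$ is a simple normal crossings
divisor. Such data exist by \cite{CP}. If $Z^{\mathrm{sn}}$ is the
seminormalization of $Z$, the Du Bois complex $\underline{\Omega}^0_X$ is the
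homotopy fibre of
\[
  R\pi_*\Oo_Y\oplus\Oo_{Z^{\mathrm{sn}}}\longrightarrow R\pi_*\Oo_E ,
\]
and $X$ is \emph{Du Bois} if $\Oo_X\to\underline{\Omega}^0_X$ is a
quasi-isomorphism. We prove this for every choice of $\pi$ and $Z$.

\begin{mainone}
A normal $F$-pure threefold $X$ over a perfect field is Du Bois. That is,
$\pi_*\Oo_E=\Oo_{Z^{\mathrm{sn}}}$, and $R^i\pi_*\Oo_Y\to R^i\pi_*\Oo_E$ is an
isomorphism for all $i>0$.
\end{mainone}

The second part is answered by the next theorem and its corollary.

\begin{maintwo}
Let $X$ be a normal $F$-pure threefold over a perfect field, and let
$\pi\colon Y\to X$ be any resolution. Then the Cartier operator acts bijectively
on $R^1\pi_*\omega_Y$.
\end{maintwo}

\begin{corollary*}
In the situation of Main Theorem 2, let $D\subset Y$ be a simple normal crossings
divisor containing every divisor that is contracted to a point. Then
\[
  R^2\pi_*\bigl(\Omega^2_Y(\log D)(-D)\bigr)=0 .
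\]
If $k$ is algebraically closed and $x\in X$ is a closed point, then
$(R^1\pi_*\omega_Y)_x$ is dual to
$H^2_{\pi^{-1}(x)}(Y_{\text{\'et}},\FF_p)\otimes_{\FF_p}k$.
\end{corollary*}

On a threefold, Steenbrink vanishing concerns the sheaf just displayed together
with $R^1\pi_*\omega_Y$ and $R^2\pi_*\omega_Y$, and the last of these is always
zero. So on an $F$-pure threefold only $R^1\pi_*\omega_Y$ can survive, and it is
computed by \'etale cohomology.

Both proofs start from a cohomology class that is killed by Frobenius. We show
that it lifts to Witt vectors of every length. Differentiating the lifts produces
principal parts of one-forms along a fibre of $\pi$. Such principal parts form a
module of finite length, and this leads to a contradiction. For Main Theorem~1 we
get too many of them. For Main Theorem~2 we get principal parts whose poles are
too deep.

\subsection{Earlier work}

In characteristic zero, log canonical singularities are Du Bois by Koll\'ar and
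Kov\'acs \cite{KK}, and singularities of dense $F$-injective type are Du Bois by
Schwede \cite{Sch}. The vanishing of $R^j\pi_*\Omega^i_Y(\log E)(-E)$ for
$i+j>\dim X$ is due to Steenbrink \cite{St}.

In characteristic $p$, Grauert--Riemenschneider vanishing is known for klt
threefolds when $p>5$ \cite{HW,BK}, and for strongly $F$-regular threefolds
\cite{BKR}. Kawakami proved Steenbrink vanishing for strongly $F$-regular
threefolds \cite{Ka2}. The work closest to ours is \cite{Ka3}, which proves
Grauert--Riemenschneider vanishing for normal $F$-pure threefolds when $p>5$ and
derives Steenbrink vanishing from it. Thus Main Theorem~2 and its corollary are
new for $p=2,3,5$. Our proofs are the same for all $p$ and do not use the minimal
model program. Main Theorem~2 concerns the Cartier-nilpotent part of
$R^1\pi_*\omega_Y$. The complementary stable part is studied in \cite{BBK}, and a
Witt vector version of the vanishing theorem is proved in \cite{Bau}.

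Several of our tools have well-known sources. Lifting classes to Witt vectors when
the next cohomology group presents no obstruction is the smoothness argument of
Artin and Mazur \cite{AM}. Serre's sheaves $B_n\Omega^1$ were used by van der Geer
and Katsura \cite{GK} to measure the kernel of Frobenius on Witt vector
cohomology. Lemma~\ref{lem.nilp} is a variant of an argument of Berthelot, Bloch
and Esnault \cite{BBE}. The use of the Cartier operator to lower pole orders in
Corollary~\ref{cor.steenbrink} follows Kawakami \cite{Ka1,Ka2}.

\subsection{Outline}

Section~\ref{sec.witt} fixes notation and collects the facts about Witt vectors
and principal parts that are used throughout. Sections~\ref{sec.db}
and~\ref{sec.cartier} prove Main Theorems 1 and 2, and are independent of each
other. Section~\ref{sec.appl} contains the corollary and an example. We do not
settle the analogous questions in higher dimension; they are stated in
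Section~\ref{sec.problems}.

\section{Witt vectors and principal parts}\label{sec.witt}

\subsection{Notation and generalities}

A threefold is an integral separated $k$-scheme of finite type and dimension
three. A resolution is a proper birational morphism from a smooth variety.
Differentials are taken over $k$.

All our statements are local on $X$. When we \emph{localize at} a point $x$ of
codimension $d\ge2$, we replace $X$ by $\Spec R$, where $(R,\mm)=\Oo_{X,x}$, and
replace $Y$, $E$, $Z$ by their base changes. We then write
\[
  P=\pi^{-1}(x),\qquad X^\circ=X\setminus\{x\},\qquad Y^\circ=Y\setminus P .
\]
For a locally free sheaf $\Gg$ on $Y$, Grothendieck duality and local duality give
\begin{equation}\label{eq.dual}
  H^i_P(Y,\Gg)\ \cong\ \text{the Matlis dual of }
  H^{d-i}(Y,\Gg^\vee\otimes\omega_Y).
\end{equation}
For $\Gg=\Oo_Y$, the Frobenius $F$ on the left corresponds to the Cartier operator
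on the right.

We write $\ell$ for length over $W(k)$. Since $k$ is perfect, twisting by a power
of Frobenius does not change lengths, and we omit such twists from the notation.
A $W(k)$-module $M$ of finite length with a Frobenius-linear operator $F$ is the
direct sum of a part $M^{\nil}$ on which $F$ is nilpotent and a part on which $F$
is bijective. The functor $M\mapsto M^{\nil}$ is exact.

We use two known theorems.

\begin{theorem}[Ma \cite{Ma}]\label{thm.ma}
If $(R,\mm)$ is $F$-pure, then $F$ acts injectively on $H^i_\mm(R)/N$ for every
$i$ and every $F$-stable submodule $N$, including $N=0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 10.4]{Ko}}]\label{thm.surface}
Let $Y\to\Spec R$ be a resolution of an excellent normal local ring of dimension
two. Let $L$ be a divisor that is numerically equivalent, on the exceptional
curves, to $K_Y+N+\Theta$. Suppose that $N$ is a $\QQ$-divisor of nonnegative
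degree on each exceptional curve and that $\Theta$ is exceptional with
coefficients in $[0,1)$. Then $H^1(Y,\Oo_Y(L))=0$.
\end{theorem}

\subsection{Witt vectors and Serre's map}

On $W_n\Oo$ we denote by $F$ the endomorphism that raises each component to the
$p$th power. It commutes with the Verschiebung $V$ and with restriction. For an
ideal $J$ we let $W_nJ$ be the ideal of Witt vectors with all components in $J$.
It has a filtration with $n$ quotients isomorphic to $J$.

On a smooth variety, or a localization of one, the iterated Cartier operator
defines subsheaves
\[
  0=B_0\subset B_1\subset B_2\subset\dots\subset Z_2\subset Z_1\subset
  Z_0=\Omega^1 .
\]
Here $B_1$ and $Z_1$ are the sheaves of exact and of closed one-forms. We recall
the following facts from \cite[0.2.2, I.3.11]{Il} and \cite{Se}.
\begin{itemize}
\item $\Omega^1/B_n$ is locally free over $\Oo^{p^n}$. In particular it has no
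nonzero section supported on a nowhere dense closed set.
\item $Z_n/B_n\cong\Omega^1$ and $Z_n/Z_{n+1}\cong d\Omega^1$. The sheaves $B_1$
and $d\Omega^1$ are locally free over $\Oo^p$.
\item Serre's map
$s_n(a_0,\dots,a_{n-1})=\sum_j a_j^{\,p^{n-1-j}-1}\,da_j$ gives an exact sequence
\begin{equation}\label{eq.serre}
  0\to W_n\Oo\xrightarrow{\ F\ }W_n\Oo\xrightarrow{\ s_n\ }B_n\to0 .
\end{equation}
\end{itemize}

\subsection{Principal parts along a fibre}

Localize at a point of codimension at least two, and let $j\colon Y^\circ\to Y$ be
the inclusion. For a locally free sheaf $\Gg$ we have
$H^1_P(Y,\Gg)=H^0(Y,j_*j^*\Gg/\Gg)$. We call the elements of this group
\emph{principal parts}. Since $Y$ is normal, a principal part vanishes if it has
no pole along any divisor contained in $P$.

\begin{lemma}\label{lem.pp}
If $\Gg$ is locally free of finite rank, then $H^1_P(Y,\Gg)$ is an $R$-module of
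finite length. In particular, its elements have bounded pole order. Moreover
$H^1_P(Y,\Oo_Y)=0$, so that $H^1(Y,\Oo_Y)\to H^1(Y^\circ,\Oo_Y)$ is injective.
\end{lemma}

\begin{proof}
Consider the exact sequence $H^0(Y^\circ,\Gg)\to H^1_P(Y,\Gg)\to H^1(Y,\Gg)$. The
right term is finitely generated. So is the left term, since it lies in the
reflexive hull of the torsion-free module $H^0(Y,\Gg)$. The middle term is
therefore finitely generated, and it is $\mm$-power torsion. So it has finite
length.

If $u\in H^1_P(Y,\Oo_Y)$ were nonzero, the principal parts $F^r(u)$ would have
unbounded pole order.
\end{proof}

\section{The Du Bois property}\label{sec.db}

In this section $X$, $Z$ and $E$ are as in Main Theorem~1, and $I=\Oo_Y(-E)$. Thus
$\pi_*I=I_Z$ is the ideal of $Z$. The main task is to prove $R^2\pi_*I=0$. We will
see that the length of $R^2\pi_*W_nI$ is $n$ times that of $R^2\pi_*I$, and also
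that it is bounded independently of $n$.

Let $E_1,\dots,E_r$ be the components of $E$. A function on $E$ is the same as a
collection of functions on the $E_i$ that agree on the reduced schemes
$E_i\cap E_j$. Since $p$th roots are unique in reduced rings, we obtain:
\begin{equation}\label{eq.glue}
  \text{a function on $E$ that is a $p$th power on each $E_i$ is a $p$th power
  on $E$.}
\end{equation}

\subsection{Uniform nilpotence}

\begin{lemma}\label{lem.nilp}
Localize at a point of $Z$. There is an integer $e\ge1$ such that $F^e=0$ on
$H^i(Y,W_nI)$ for all $i>0$ and all $n$.
\end{lemma}

\begin{proof}
By \cite[Tag 081T]{Stacks} there is an ideal $\mathfrak a\subset R$, with zero set
contained in $Z$, whose blowup $Y'\to X$ factors through a morphism
$g\colon Y'\to Y$. Replacing $\mathfrak a$ by $\mathfrak aI_Z$, we may assume that
its zero set is $Z$. The line bundle $L=\mathfrak a\Oo_{Y'}$ is ample over $X$ and
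over $Y$.

Put $J=g_*L^s$ with $s\gg0$. Serre vanishing gives $H^i(Y,J)=H^i(Y',L^s)=0$ for
$i>0$. Hence $H^i(Y,W_nJ)=0$ for $i>0$ and all $n$. The sheaf $J$ is an ideal of
$g_*\Oo_{Y'}=\Oo_Y$ with zero set $E$, so $I^{p^e}\subset J\subset I$ for some
$e\ge1$. Then $F^e\colon W_nI\to W_nI$ factors through $W_nJ$.
\end{proof}

\subsection{Codimension two}

The residue field at a point of codimension two is imperfect, so the first
assertion of the next lemma needs an argument. The coefficient bound in its proof
is the one of Hara and Watanabe \cite{HaW}.

\begin{lemma}\label{lem.codim2}
Localize at the generic point $\eta$ of a curve in $Z$. Then
$H^0(E,\Oo_E)=k(\eta)$, and $H^i(Y,I)=0$ for $i>0$. Moreover $F$ is injective on
$H^1(E,W_n\Oo_E)$ for all $n$.
\end{lemma}

\begin{proof}
A Frobenius splitting $\varphi$ of $R$ corresponds to a nonzero rational section
of $\omega_Y^{1-p}$ that is regular on $Y^\circ$. It vanishes to order at most
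$p-1$ along each prime divisor of $Y$, since otherwise $\varphi(1)=1$ would vanish
along that divisor. Hence
\[
  K_Y+\Delta+B\sim_\QQ0,
\]
where $\Delta$ is effective without exceptional components and $B$ is supported on
$E$ with coefficients at most $1$.

Let $G$ be the exceptional part of the divisor of a nonzero element of $\mm$. Its
support is $E$, and $-G$ has nonnegative degree on each exceptional curve. Choose
$\tau\ge0$ so that the largest coefficient of $B+\tau G$ is $1$. Write
$\lfloor B+\tau G\rfloor=E_0-A$, where $E_0$ is reduced and nonzero, $A$ is
effective, and the two have no common component. Then
\[
  A-E_0\sim_\QQ K_Y+(\Delta-\tau G)+\{B+\tau G\}.
\]
By Theorem~\ref{thm.surface}, the map
$R=H^0(Y,\Oo_Y(A))\to H^0(E_0,\Oo_{E_0}(A))$ is surjective. It factors as
\[
  R\to k(\eta)\hookrightarrow H^0(E,\Oo_E)\hookrightarrow H^0(E_0,\Oo_{E_0})
  \hookrightarrow H^0(E_0,\Oo_{E_0}(A)).
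\]
Here the second inclusion holds because $H^0(E,\Oo_E)$ is a field, $E$ being
connected and reduced. Thus $H^0(E,\Oo_E)=k(\eta)$.

It follows that $H^1(Y,I)$ injects into $H^1(Y,\Oo_Y)$. By Lemma~\ref{lem.pp} the
latter injects into $H^1(Y^\circ,\Oo_Y)=H^2_\mm(R)$, on which $F$ is injective.
Lemma~\ref{lem.nilp} now gives $H^1(Y,I)=0$. The higher groups vanish because the
fibres have dimension at most one. Consequently $F$ is injective on
$H^1(E,\Oo_E)=H^1(Y,\Oo_Y)$. The last assertion follows by induction from the exact
sequences
$0\to H^1(E,W_{n-1}\Oo_E)\to H^1(E,W_n\Oo_E)\to H^1(E,\Oo_E)$.
\end{proof}

\subsection{The kernel of Frobenius is bounded}

For the rest of this section we localize at a closed point $x\in Z$. The set
$Z\cap X^\circ$ consists of the generic points of the curves in $Z$. By
Lemma~\ref{lem.codim2}, the groups $H^i(Y,W_nI)$ have finite length for $i>0$, and
\begin{equation}\label{eq.punct}
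  H^i(Y^\circ,W_nI)=H^i(X^\circ,W_nI_Z)\quad\text{for all } i .
\end{equation}

\begin{lemma}\label{lem.punct}
$F$ is bijective on $H^1(X^\circ,W_n\Oo_X)$ and injective on
$H^2(Y^\circ,W_nI)$.
\end{lemma}

\begin{proof}
Write $H^i_n=H^i(X^\circ,W_n\Oo_X)$. As $Z\cap X^\circ$ has dimension at most zero,
\eqref{eq.punct} gives $H^2(Y^\circ,W_nI)=H^2_n$. For $i=1,2$, Frobenius is
injective on $H^i_1=H^{i+1}_\mm(R)$. The module $H^1_1$ has finite length, because
$R$ is normal of dimension three. Consider the $F$-equivariant exact sequence
\[
  0\to H^1_{n-1}\to H^1_n\to H^1_1\xrightarrow{\ \delta\ }H^2_{n-1}\to H^2_n
  \to H^2_1 .
\]
By induction $H^1_n$ has finite length and $F$ is injective on it, hence
bijective.

Assume that $F$ is injective on $H^2_{n-1}$. If $Fz=\delta(u)$, write $u=Fu'$.
Then $F(z-\delta u')=0$, so $z=\delta u'$. Thus $F$ is injective on the cokernel
of $\delta$, and therefore on $H^2_n$.
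\end{proof}

Put $Q_n=W_nI/F(W_nI)$ and $C_n=W_n\Oo_E/F(W_n\Oo_E)$. Since $F$ is injective on
$W_n\Oo_E$, the snake lemma and \eqref{eq.serre} give an exact sequence
\begin{equation}\label{eq.QBC}
  0\to Q_n\to B_n\to C_n\to0
\end{equation}
on $Y$. We first bound the contribution of $E$.

\begin{lemma}\label{lem.E}
The cokernel $N_n$ of $H^0(E,W_n\Oo_E)\to H^0(E,C_n)$ has length bounded
independently of $n$.
\end{lemma}

\begin{proof}
By \eqref{eq.glue}, Serre's maps on the components embed $H^0(E,C_n)$ in the
finitely generated $R$-module $M=\bigoplus_iH^0(E_i,\Omega^1_{E_i})$. If $Z=\{x\}$
then $M$ has finite length, and we are done.

Otherwise let $S$ be the normalization of $R/I_Z$, let $\nn$ be its Jacobson
radical, and let $L$ be its total ring of fractions. Call $E_i$ \emph{vertical} if
it lies in $P$ and \emph{horizontal} otherwise. The horizontal components map to
$\Spec S$. Define $\iota\colon\Omega^1_S\to M$ by pullback on the horizontal
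components and by zero on the vertical ones. Let $M_0\subset M$ consist of the
elements whose restriction to $E\cap Y^\circ$ is pulled back from $\Omega^1_L$.
Then $M_0/\iota(\Omega^1_S)$ is finitely generated and supported at $x$, so it has
finite length.

Pullback from $\Omega^1_L$ is injective. Indeed, on a factor $k(\eta)$ of $L$ the
differentials are spanned by $dt$, for any $t$ that is not a $p$th power. If $dt$
pulled back to zero on every component over $\eta$, then by \eqref{eq.glue} $t$
would be a $p$th power in $H^0(E_\eta,\Oo)$. This ring is $k(\eta)$ by
Lemma~\ref{lem.codim2}, a contradiction.

Let $\theta\in H^0(E,C_n)$. By Lemma~\ref{lem.codim2}, $F$ is injective on
$H^1(E\cap Y^\circ,W_n\Oo_E)$. So the restriction of $\theta$ to $E\cap Y^\circ$
comes from an element $a\in H^0(E\cap Y^\circ,W_n\Oo_E)=W_n(L)$. In particular
$\theta\in M_0$.

Suppose in addition that $\theta=\iota(\theta')$ with $\theta'\in\Omega^1_S$. Then
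$\theta'=s_n(a)$ in $\Omega^1_L$. Since $\Omega^1_S/B_n$ is torsion free,
$\theta'=s_n(a')$ for some $a'\in W_n(S)$. The ring $S/\nn$ is perfect, so after
subtracting an element of $F(W_n(S))$ we may assume that $a'\in W_n\nn$.

An element of $\nn$ defines a function on $E$: take its pullback on the horizontal
components and zero on the vertical ones. These functions agree on each component
of $E_i\cap E_j$. On a component inside $P$ both vanish, and on any other
component they agree at the generic point. Hence $a'$ defines a section of
$W_n\Oo_E$ with image $\theta$, and $\theta$ is zero in $N_n$. This proves
$\ell(N_n)\le\ell(M_0/\iota(\Omega^1_S))$.
\end{proof}

\begin{proposition}\label{prop.bounded}
The kernel of $F$ on $H^2(Y,W_nI)$ has length bounded independently of $n$.
\end{proposition}

\begin{proof}
This kernel is the cokernel of $H^1(Y,W_nI)\to H^1(Y,Q_n)$. We estimate it using
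the map $\beta\colon H^1(Y,Q_n)\to H^1(Y,B_n)$ from \eqref{eq.QBC}.

The kernel of $\beta$ is the image of $H^0(E,C_n)$. A section of $C_n$ that lifts
to $H^0(E,W_n\Oo_E)$ maps into the image of $H^1(Y,W_nI)$. So $\ker\beta$
contributes at most $\ell(N_n)$.

Next we claim that $H^1(Y^\circ,Q_n)\to H^1(Y^\circ,B_n)$ is zero. By
Lemma~\ref{lem.punct}, the source is a quotient of $H^1(Y^\circ,W_nI)$. By
\eqref{eq.punct}, the map from this group to $H^1(Y^\circ,W_n\Oo_Y)$ factors
through $H^1(X^\circ,W_n\Oo_X)$, on which $F$ is surjective. So its image lies in
the image of $F$, which $s_n$ kills. This proves the claim.

The image of $\beta$ therefore lies in the image of $H^1_P(Y,B_n)$. That group
injects into $H^1_P(Y,\Omega^1_Y)$, because $\Omega^1_Y/B_n$ has no sections
supported on $P$. Altogether the kernel of $F$ has length at most
$\ell(N_n)+\ell(H^1_P(Y,\Omega^1_Y))$. Now apply Lemmas~\ref{lem.E}
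and~\ref{lem.pp}.
\end{proof}

\subsection{Proof of Main Theorem 1}

A class in $H^1(Y,I)$ is $F$-nilpotent by Lemma~\ref{lem.nilp}. Its image in
$H^1(X^\circ,\Oo_X)$ under \eqref{eq.punct} is therefore zero, and so is its image
in $H^1(Y^\circ,\Oo_Y)$. By Lemma~\ref{lem.pp},
\begin{equation}\label{eq.H1}
  H^1(Y,I)\to H^1(Y,\Oo_Y)\quad\text{is the zero map.}
\end{equation}
Thus $H^0(E,\Oo_E)$ maps onto $H^1(Y,I)$. Functions on $E$ lift to Witt vectors, so
$H^1(Y,W_nI)\to H^1(Y,I)$ is surjective. The fibres of $\pi$ have dimension at most
two, and we obtain exact sequences
\[
  0\to H^2(Y,W_{n-1}I)\xrightarrow{\ V\ }H^2(Y,W_nI)\to H^2(Y,I)\to0 .
\]
With $e$ as in Lemma~\ref{lem.nilp}, it follows that
\[
  n\cdot\ell\bigl(H^2(Y,I)\bigr)=\ell\bigl(H^2(Y,W_nI)\bigr)
  \le e\cdot\ell\bigl(\ker F\text{ on }H^2(Y,W_nI)\bigr).
\]
The right side is bounded by Proposition~\ref{prop.bounded}. Hence $H^2(Y,I)=0$.
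Together with \eqref{eq.H1}, this shows that $R^i\pi_*\Oo_Y\to R^i\pi_*\Oo_E$ is an
isomorphism at every closed point for $i>0$.

Finally, let $Z'=\Spec\pi_*\Oo_E$. It is reduced and finite over $Z$. The fibres of
$\pi$ are geometrically connected, so $Z'\to Z$ is bijective with purely
inseparable residue field extensions. These extensions are trivial, at closed
points because $k$ is perfect and at the other points by Lemma~\ref{lem.codim2}.
Thus $\Oo_{Z'}\subset\Oo_{Z^{\mathrm{sn}}}$. The opposite inclusion holds because
$E$ is seminormal. \qed

\section{The Cartier operator on $R^1\pi_*\omega_Y$}\label{sec.cartier}

Now $\pi$ is an arbitrary resolution, and we localize at a closed point. By
\eqref{eq.dual}, Main Theorem~2 is a statement about Frobenius on
$H^2_P(Y,\Oo_Y)$. Here we have no analogue of Lemma~\ref{lem.nilp}: the power of
$F$ needed to kill a lift to $W_n$ may grow with $n$. Serre's map is then too
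coarse, and we use the de Rham--Witt differential instead. We compare a polynomial
upper bound for pole orders with an exponential lower bound.

\subsection{An upper bound for poles}

\begin{lemma}\label{lem.upper}
There is a constant $c$ such that $\ell(H^1_P(Y,W_m\Omega^1_Y))\le cm^2$ for all
$m$. In particular, for $g\in\mm$ this group is killed by the Teichm\"uller power
$[g]^{cm^2}$.
\end{lemma}

\begin{proof}
By \cite[I.3.9]{Il}, $W_m\Omega^1_Y$ has a filtration whose $j$th quotient, for
$0\le j<m$, is an extension of $\Oo_Y/\Oo_Y^{p^j}$ by $\Omega^1_Y/B_j$. The first
of these sheaves is filtered by $j$ copies of $B_1$. The second is filtered by $j$
copies of $d\Omega^1_Y$ and one copy of $\Omega^1_Y$. So $W_m\Omega^1_Y$ is an
iterated extension of $\sum_{j<m}(2j+1)=m^2$ sheaves, each isomorphic to one of
three fixed locally free sheaves. The bound follows from Lemma~\ref{lem.pp}.

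The group is a module over the local ring $W_m(R)$, and $[g]$ lies in the maximal
ideal. This gives the second assertion.
\end{proof}

\subsection{A computation over a discrete valuation field}

Let $\kappa$ be a field of characteristic $p$ that is finite over $\kappa^p$. Put
$\Lambda=\kappa[[t]]$ and $K=\kappa((t))$. We use the following consequence of
\cite[Theorem B]{GH} and localization. Every element of $W_m\Omega^q_K$ is uniquely
a series of homogeneous terms, with weights in $p^{1-m}\ZZ$ that are bounded
below. For $b\in\kappa$, the Witt vector $V^j[bt^i]$ has weight $i/p^j$. The
differential $d$ preserves weights, multiplication by $[t]$ raises them by one,
and $V$ divides them by $p$. Elements of $W_m\Omega^q_\Lambda$ involve only
nonnegative weights.

We also use that the kernel of $d\colon W_m(K)\to W_m\Omega^1_K$ is $F^mW_m(K)$.
This is \cite[I.3.21]{Il} for smooth algebras, and $K$ is a filtered colimit of
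smooth $\FF_p$-algebras.

\begin{lemma}\label{lem.local}
Let $m\ge n$ and $N\ge0$, and let $w=(w_0,\dots,w_{n-1})\in W_n(K)$. If
$[t]^N\,dV^{m-n}w$ lies in $W_m\Omega^1_\Lambda$, then
\[
  w_0\in K^{p^m}+t^{-Np^{m-n}}\Lambda .
\]
\end{lemma}

\begin{proof}
Let $w'$ be the sum of the terms of $w$ of weight less than $-Np^{m-n}$. Then
$dV^{m-n}w'$ is the part of $dV^{m-n}w$ of weight less than $-N$. This part is zero
by hypothesis. Hence $V^{m-n}w'\in F^mW_m(K)$, so all components of $w'$ are
$p^m$th powers. The zeroth component of $w'$ is the part of the Laurent series
$w_0$ in degrees less than $-Np^{m-n}$.
\end{proof}

\subsection{Nilpotent classes do not lift indefinitely}

\begin{proposition}\label{prop.engine}
Suppose that $H^2_P(Y,\Oo_Y)$ has finite length and that $F$ is injective on
$H^3_P(Y,\Oo_Y)$. Then $F$ is bijective on $H^2_P(Y,\Oo_Y)$.
\end{proposition}

\begin{proof}
Put $M_n=H^2_P(Y,W_n\Oo_Y)$. By Lemma~\ref{lem.pp} we have $H^1_P(Y,W_n\Oo_Y)=0$.
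So there are $F$-equivariant exact sequences
\[
  0\to M_1\xrightarrow{\ V^n\ }M_{n+1}\to M_n\to H^3_P(Y,\Oo_Y),
\]
and each $M_n$ has finite length. The last map kills $M_n^{\nil}$ by hypothesis.
Therefore
\[
  0\to M_1^{\nil}\to M_{n+1}^{\nil}\to M_n^{\nil}\to0
\]
is exact. Choose $e\ge1$ with $F^eM_1^{\nil}=0$. Then $F^{ne}M_n^{\nil}=0$.

Suppose that $\xi\in M_1$ is nonzero and $F\xi=0$. For $m,n\ge1$ put
$D_{n,m}=W_n\Oo_Y/F^mW_n\Oo_Y$. The connecting map identifies $H^1_P(Y,D_{n,m})$
with the kernel of $F^m$ on $M_n$. In particular, $\xi$ corresponds to a nonzero
element $u\in H^1_P(Y,D_{1,1})$.

The sheaf $D_{1,1}\cong B_1$ is locally free, so $u$ has a pole along some prime
divisor $\Gamma\subset P$. Let $\Lambda=\kappa[[t]]$ be the completed local ring of
$Y$ along $\Gamma$, with fraction field $K$ and valuation $v$. The germ of $u$ is
represented by a rational function $a\notin k(Y)^p+\Oo_{Y,\Gamma}$. Since
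$K=k(Y)+\Lambda$, this gives
\begin{equation}\label{eq.a}
  a\notin K^p+\Lambda .
\end{equation}
Fix a nonzero $g\in\mm$. None of these choices depends on $n$.

Now let $n\ge1$ and $m=ne$. Lift $\xi$ to $M_n^{\nil}$. The lift is killed by
$F^m$, so it corresponds to an element $u_n\in H^1_P(Y,D_{n,m})$. The image of
$u_n$ in $H^1_P(Y,D_{1,m})$ corresponds to $\xi$. So does the image of $u$ under
$F^{m-1}\colon D_{1,1}\to D_{1,m}$, and hence the two images are equal. Thus the
germ of $u_n$ along $\Gamma$ is represented by a Witt vector
$w=(w_0,\dots,w_{n-1})$ with
\begin{equation}\label{eq.w}
  w_0\in a^{p^{m-1}}+K^{p^m}+\Lambda .
\end{equation}

The map $dV^{m-n}\colon W_n\Oo_Y\to W_m\Omega^1_Y$ factors through $D_{n,m}$,
because $dF^m=p^mF^md=0$. We obtain a class
$dV^{m-n}u_n\in H^1_P(Y,W_m\Omega^1_Y)$. By Lemma~\ref{lem.upper} it is killed by
$[g]^{cm^2}$. Taking germs along $\Gamma$, we find
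\[
  [t]^N\,dV^{m-n}w\in W_m\Omega^1_\Lambda\qquad\text{with } N=c\,v(g)\,m^2 .
\]
By Lemma~\ref{lem.local} and \eqref{eq.w}, there is $b\in K$ such that
$(a-b^p)^{p^{m-1}}$ has a pole of order at most $Np^{m-n}$. By \eqref{eq.a}, its
pole has order at least $p^{m-1}$. Therefore
\[
  p^{n-1}\le N=c\,v(g)\,e^2n^2 .
\]
This is false for large $n$. So $F$ is injective on $M_1$, and hence bijective.
\end{proof}

\subsection{Proof of Main Theorem 2}

By Theorem~\ref{thm.surface}, the sheaf $R^1\pi_*\omega_Y$ is supported at closed
points. Localize at a closed point. By \eqref{eq.dual}, $H^2_P(Y,\Oo_Y)$ has finite
length.

The natural map $H^3_\mm(R)\to H^3_P(Y,\Oo_Y)$ commutes with $F$. It is surjective,
being dual to the inclusion $\pi_*\omega_Y\subset\omega_X$. By
Theorem~\ref{thm.ma},
\begin{equation}\label{eq.H3}
  F\text{ is injective on }H^3_P(Y,\Oo_Y).
\end{equation}
Proposition~\ref{prop.engine} now shows that $F$ is bijective on
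$H^2_P(Y,\Oo_Y)$. Dually, the Cartier operator is bijective on
$R^1\pi_*\omega_Y$. \qed

\section{Applications and an example}\label{sec.appl}

In the two corollaries, $X$ is a normal $F$-pure threefold and $\pi\colon Y\to X$
is a resolution.

\begin{corollary}\label{cor.steenbrink}
Let $D\subset Y$ be a simple normal crossings divisor containing every divisor
that is contracted to a point. Then $R^2\pi_*(\Omega^2_Y(\log D)(-D))=0$.
\end{corollary}

\begin{proof}
Localize at a closed point. By \eqref{eq.dual} we must show that
$T=H^1_P(Y,\Omega^1_Y(\log D))$ is zero. Main Theorem~2, \eqref{eq.H3} and
\eqref{eq.serre} give $H^2_P(Y,B_1)=0$. Let $Z_1(\log D)$ be the sheaf of closed
logarithmic one-forms. The Cartier sequence
\[
  0\to B_1\to Z_1(\log D)\xrightarrow{\ C\ }\Omega^1_Y(\log D)\to0
\]
then shows that $C\colon H^1_P(Y,Z_1(\log D))\to T$ is surjective.

Let $N\ge0$ be the largest pole order, measured relative to $\Omega^1_Y(\log D)$,
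of an element of $T$. It is finite by Lemma~\ref{lem.pp}. An element of
$H^1_P(Y,Z_1(\log D))$ also defines an element of $T$ by inclusion, so its pole
order is at most $N$.

Let $t$ be a local equation of a divisor in $P$. This divisor is a component of
$D$. Expand a closed form as $\sum_i t^i(\alpha_i+\beta_i\,dt/t)$, with $\alpha_i$
and $\beta_i$ defined over the residue field. Each term is closed, and the terms
with $p\nmid i$ are exact. So $C$ sends a closed form of pole order at most $N$ to
a form of pole order at most $N/p$. Hence $N\le N/p$. Thus $N=0$ and $T=0$.
\end{proof}

The vanishing of $T$ also says that every section of $\Omega^1_Y(\log D)$ on
$Y^\circ$ extends to $Y$. So if logarithmic extension of one-forms holds on an
$F$-pure threefold in codimension two, it holds everywhere.

\begin{corollary}
Let $k$ be algebraically closed and let $x\in X$ be a closed point with fibre $P$.
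Then $(R^1\pi_*\omega_Y)_x$ is dual to
$H^2_P(Y_{\text{\'et}},\FF_p)\otimes_{\FF_p}k$.
\end{corollary}

\begin{proof}
Since $H^1_P(Y,\Oo_Y)=0$, the Artin--Schreier sequence identifies
$H^2_P(Y_{\text{\'et}},\FF_p)$ with the $F$-fixed vectors in $H^2_P(Y,\Oo_Y)$. By
Main Theorem~2, $F$ is bijective on this finite-dimensional space. So an
$\FF_p$-basis of the fixed vectors is a $k$-basis of the space \cite[\S14]{Mu}. Now
apply \eqref{eq.dual}.
\end{proof}

\begin{remark}
Both Main Theorems and both corollaries hold for normal $F$-injective threefolds
with isolated singularities. Beyond the injectivity of $F$ on $H^i_\mm(R)$, we used
$F$-purity twice. In Lemma~\ref{lem.codim2} the local ring is now regular, hence
$F$-pure. For \eqref{eq.H3}, the kernel of $H^3_\mm(R)\to H^3_P(Y,\Oo_Y)$ now has
finite length. So $F$ is bijective on the kernel, and therefore injective on the
quotient.
\end{remark}

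The following example of Totaro \cite{To} (see also \cite{BBK}) shows that the
conclusion of Main Theorem~2 cannot be strengthened to $R^1\pi_*\omega_Y=0$.

\begin{example}\label{ex.totaro}
Let $p=2$, and let $X$ be the quotient of $\mathbb G_m^3$ by inversion. The
monomial splitting of the torus commutes with inversion, so $X$ is $F$-pure. The
identity is the only fixed point. Localize at its image $x$, and take a resolution
that is an isomorphism over $X^\circ$.

The quotient map is a $\ZZ/2$-torsor over $X^\circ$. It gives an $F$-fixed class
in $H^1(Y^\circ,\Oo_Y)$. If this class extended to $Y$, the extension would be
$F$-fixed by Lemma~\ref{lem.pp}. By the Artin--Schreier sequence, the torsor would
then extend to $Y$. But the cover is ramified at the divisor obtained by blowing
up the identity, since inversion acts trivially on the tangent space there. So the
class does not extend. Hence $H^2_P(Y,\Oo_Y)\ne0$, and $R^1\pi_*\omega_Y\ne0$.
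\end{example}

\section{Problems}\label{sec.problems}

Both arguments end with principal parts, that is, with local cohomology in degree
one. They therefore control the cohomology of $\Oo_Y$ only in degrees at most two.
This is enough for threefolds, but not in higher dimension.

\begin{problem}
Let $X$ be a normal $F$-pure variety of dimension at least four that admits a log
resolution. Is $X$ Du Bois? Is the Cartier operator surjective on every
$R^i\pi_*\omega_Y$?
\end{problem}

In dimension three, the splitting itself enters the proof of Main Theorem~1 only
through the equality $H^0(E,\Oo_E)=k(\eta)$ in Lemma~\ref{lem.codim2}.

\begin{problem}
Does this equality hold for every normal $F$-injective surface singularity with
imperfect residue field? If so, all normal $F$-injective threefolds are Du Bois.
\end{problem}

\end{document}
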